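# The Plücker valuations of a Cayley octad determine the stable reduction of a plane quartic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bommel, Docking, Dokchitser, Lercier and Lorenzo García conjectured that, in residue characteristic different from 2, the valuation data of a Cayley octad determine the stable reduction type of the associated plane quartic. We prove this in a stronger form. The 70 Plücker valuations alone determine the dual graph, the genera of the components and the thickness of every node. One further valuation decides whether the reduction is hyperelliptic. We give a closed formula for these valuations and an explicit procedure that inverts it.

## 1. Introduction

Let $K$ be a field with a discrete valuation $\operatorname{val}$ of residue characteristic $\neq 2$, and extend $\operatorname{val}$ to $\bar K$. Over $\bar K$, a smooth plane quartic $C/K$ has an equation $\det M(z)=0$, where $M(z)=z_1M_1+z_2M_2+z_3M_3$ is a net of symmetric $4\times4$ matrices. We call $C$ the *Hessian* of the net. The quadrics of the net meet in eight points $x_1,\dots,x_8\in\mathbb P^3$, a *Cayley octad* of $C$.

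Choose coordinate vectors for the $x_i$. For a 4-subset $S\subset\{1,\dots,8\}$, let the *bracket* $[S]$ be the determinant of the corresponding vectors, and put $w(S)=\operatorname{val}[S]$.

Let $\Gamma$ be the dual graph of the stable reduction of $C$, with vertices weighted by geometric genus. There are 42 possibilities. An edge $e$ corresponds to a node with local equation $xy=t_e$ in the stable model. Its length is the *thickness* $\ell_e=\operatorname{val}(t_e)$.

The *valuation data* of an octad consist of the numbers $w(S)$, computed in primitive coordinates, and a "twisted cubic index".

**Conjecture** ([BDDLL]). *Over a non-archimedean local field of odd residue characteristic, the valuation data of a Cayley octad of $C$ determine the stable reduction type of $C$.*

A refined form predicts that the valuation data are a sum of $\alpha$-, $\chi$-, $\phi$- and hyperelliptic "building blocks". These should reflect non-separating nodes, separating nodes, separating pairs of nodes and hyperelliptic reduction, respectively.

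### Previous results

The model for the conjecture is the theory of cluster pictures of hyperelliptic curves [DDMM]. In [BDDLL] the conjecture is tested on explicit families realising all reduction types.

Invariants of quartics characterise potentially good reduction [LLLR] and give partial information on bad reduction [BDLL]. There are also algorithms that construct the stable model of a given quartic; see [SSW] and the references there.

The closest structural result is due to Hacking, Keel and Tevelev [HKT]; see also [RSS]. Over an algebraically closed field of characteristic $\ne2$, they describe the tropicalisation of the moduli space of marked del Pezzo surfaces of degree 2. In equal characteristic, their result implies that the valuations of *all* units on this space determine the boundary stratum. The units have rank 35 modulo constants, whereas the brackets of an octad supply only rank 34.

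Our results cover mixed characteristic, use only the brackets, and recover the thicknesses explicitly.

### Results

Let $V\cong\mathbb F_2^6$ be the group of even subsets of $\{1,\dots,8\}$ modulo complementation. It carries the symplectic form $\langle S,T\rangle=|S\cap T|\bmod 2$ and the quadratic form $q_0(S)=|S|/2\bmod 2$. The set $\mathcal E$ of even quadratic forms with this polarisation has 36 elements: $q_0$, and $q_T=q_0+\langle T,\cdot\rangle$ for $|T|=4$.

Define three kinds of functions $\mathcal E\to\{0,1\}\subset\mathbb Q$:

- $\alpha_v(q)=q(v)$, for $0\neq v\in V$;
- $\chi_P(q)=\operatorname{Arf}(q|_P)$, for a non-degenerate plane $P\subset V$;
- $\delta_q$, the indicator function of $q\in\mathcal E$.

For a labelled octad put

$$\Theta_{q_T}=\Theta_T=\prod_{|S\cap T|\text{ odd}}[S],\qquad u=1-\frac{[7124][7135][7236][7456]}{[7123][7145][7246][7356]},$$

$$\Theta_{q_0}=u^8\,\frac{\Theta_{7124}\Theta_{7135}\Theta_{7236}\Theta_{7456}}{\Theta_{1678}\Theta_{2578}\Theta_{3478}} .$$

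In $u$, the columns of each bracket are taken in the order written. Each point occurs in 16 of the 32 factors of $\Theta_T$, so the ratios $\Theta_q/\Theta_{q'}$ are projective invariants.

A *separating pair* consists of two non-separating edges whose joint removal disconnects $\Gamma$. A stable graph of genus 3 has at most one.

Realise $\Gamma$ by disjoint simple closed curves $\gamma_e$ on a closed surface $\Sigma$ of genus 3, and choose a symplectic isomorphism $H_1(\Sigma,\mathbb F_2)\cong V$. For non-separating $e$, let $v_e\in V$ be the class of $\gamma_e$. For separating $e$, let $P_e\subset V$ be the homology of the genus one side of $\gamma_e$.

A *marking* of the metric graph $\Gamma$ consists of these choices, a set $\mathcal H\subset\mathcal E$, and numbers $m_q>0$ for $q\in\mathcal H$, subject to two conditions.

**(M1)** Every $q\in\mathcal H$ satisfies $\chi_{P_e}(q)=1$ for all separating $e$, and $q(v_e)=1$ for all non-separating $e$ that do not belong to a separating pair.

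**(M2)** If there is no separating pair, then $|\mathcal H|\le1$. If $\{e,e'\}$ is a separating pair, with $v=v_e=v_{e'}$, then:

- $\mathcal H=\{q,q'\}$, where $q(v)=0$ and $q'=q+\langle v,\cdot\rangle$;
- $\min(m_q,m_{q'})=\min(\ell_e,\ell_{e'})$;
- $m_q=m_{q'}$ or $\ell_e=\ell_{e'}$.

To a marked graph attach the function

$$\vartheta=\sum_{e\text{ non-sep.}}\ell_e\,\alpha_{v_e}+8\sum_{e\text{ sep.}}\ell_e\,\chi_{P_e}+8\sum_{q\in\mathcal H}m_q\,\delta_q. \tag{1}$$

**Theorem A.** *The 70 numbers $w(S)$ determine $\Gamma$, with its vertex genera and edge lengths. Together with $\operatorname{val}(u)$, they determine whether the stable reduction is hyperelliptic. The rule does not depend on $K$. In particular, the conjecture holds.*

**Theorem B.** *For every labelled Cayley octad of $C$ there is a marking of $\Gamma$ such that $\operatorname{val}\Theta_q-\vartheta(q)$ is independent of $q\in\mathcal E$. The stable reduction is hyperelliptic if and only if $\mathcal H\neq\emptyset$.*

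Section 5 inverts (1) explicitly. Theorem C in Section 6 gives the decomposition into building blocks.

The refined conjecture of [BDDLL] is phrased through a table of block vectors and a particular normalisation of the twisted cubic index. We use projectively invariant blocks and $\operatorname{val}(u)$ instead, and we do not make an entry-by-entry comparison with that table. Theorem A is independent of these conventions.

### Method

The key idea comes from Finashin's classification of real Cayley octads [Fin]. He uses the spectral correspondence to translate the elementary degenerations of an octad into vanishing classes of its Hessian:

- a collision of two points is a class with $q_0(v)=1$;
- a splitting into two coplanar quadruples is a class with $q_0(v)=0$, and its monodromy changes $q_0$ by $\langle v,\cdot\rangle$.

We make this dictionary quantitative, which identifies $\Theta_q$ with the eighth power of a theta constant. We then carry it over to valued fields by factorising in the universal deformation ring of the stable reduction. Reading valuations from orders along boundary divisors is the principle of geometric tropicalisation in [HKT], although we use none of their theorems.

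## 2. Preliminaries

We use three standard facts.

**(F1) The spectral correspondence** ([Be, §4], [GH, §6], [DO, Ch. IX]; see also [Fin, §2]). Work over an algebraically closed field of characteristic $\neq2$. Taking the cokernel gives a bijection between symmetric determinantal representations of a smooth quartic, up to equivalence, and its 36 even theta characteristics.

In characteristic 0, a labelling of the octad gives a symplectic isomorphism $V\cong\operatorname{Jac}(C)[2]$. This isomorphism is compatible with relabelling, and $q_0$ corresponds to the theta characteristic of the net. In this way, projective classes of labelled octads correspond bijectively to non-hyperelliptic genus 3 curves with a level 2 structure.

**(F2) Theta constants** ([Ig], [Fay, Ch. III], [Ts]). Over $\mathbb C$, the even theta constants $\theta_q$ of a smooth non-hyperelliptic genus 3 curve are non-zero. On the Kuranishi space of a smooth hyperelliptic curve, exactly one of them vanishes, to order 2 along the hyperelliptic divisor.

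Near a non-hyperelliptic stable curve with exactly one node and smoothing parameter $t$, we have, up to units:

- $\theta_q^8=t^{q(v)}$ if the node is non-separating with vanishing class $v$;
- $\theta_q^8=t^{8\chi_P(q)}$ if the node is separating with plane $P$.

**(F3) The hyperelliptic locus** ([CH, §4], [BR], [Ya]). Over $\mathbb Z[1/2]$, a stable curve is *hyperelliptic* if it has an involution $\iota$ with isolated fixed points and a quotient of genus 0. The involution is unique.

In genus 3 these curves form a smooth relative divisor in $\overline{\mathcal M}_3$, the closure of the locus of smooth hyperelliptic curves. In a universal deformation, this divisor is the fixed locus of $\iota$. Two nodes exchanged by $\iota$ form a separating pair.

Conversely, a stable genus 3 curve with a separating pair is hyperelliptic [SSW, §1]. Its involution exchanges the two nodes. Otherwise it would exchange the two sides, and the quotient would have positive genus.

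We now record the basic properties of nets. Since $\partial_i\det M=\operatorname{tr}(\operatorname{adj}(M)M_i)$, we have the following criterion.

> $(*)$ A point $z$ of the Hessian is singular if and only if either $M(z)$ has rank $\le2$, or $M(z)$ has rank 3 and its vertex is a base point of the net.

**Lemma 2.1.** *Over an algebraically closed field of characteristic $\ne2$, a net with smooth Hessian has eight reduced base points. No four are coplanar, any seven impose independent conditions on quadrics, and $u\neq0$.*

*Proof.* By $(*)$, no member of the net is singular at a base point. So the three quadrics meet transversally, in eight points.

No three base points are collinear, since their line would lie in the base locus. If four were coplanar, the conics through them would form only a pencil. Some member of the net would then contain the plane and have rank $\le2$, contrary to $(*)$.

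Among seven base points, any six lie on a pair of planes missing the seventh. So the seven impose independent conditions, and the net consists of all quadrics through them.

Finally, $u=0$ is the classical condition that the projections of $x_1,\dots,x_6$ from $x_7$ lie on a conic. The cone over that conic would be a member of the net singular at $x_7$. ∎

By an *invariant* we mean a projectively invariant Laurent monomial in the brackets and $u$.

**Lemma 2.2.**

*(a) Consider the $\mathbb Z[1/2]$-scheme of nets with smooth Hessian and labelled base points. The map $M\mapsto\det M$ from it to the space of quartic forms is smooth, and every invariant is a unit on it.*

*(b) Suppose a quartic form is smooth over a discrete valuation ring in which 2 is invertible. Then every invariant of each of its octads has valuation 0.*

*Proof.* (a) By Lemma 2.1, labelling the base points is a finite étale cover, and invariants are units.

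The ten cofactors of $M$ have no common zero in $\mathbb P^2$, so they generate an ideal of grade 3. By [Jo] they are then minimal generators of this ideal. Hence they span the ten-dimensional space of cubic forms. So the differential $N\mapsto\operatorname{tr}(\operatorname{adj}(M)N)$ is surjective.

(b) We may assume that the ring is complete with algebraically closed residue field. By (a), each of the 36 representations of the special fibre lifts, together with its base points.

The cokernels of the lifts are line bundles on the relative curve. They are distinct on the special fibre, hence on the geometric generic fibre. By (F1), the lifts account for all 36 representations of the generic fibre. Their invariants are units by (a). ∎

## 3. Collisions and theta constants

Formulas expressing octad brackets through theta constants go back to Frobenius and Coble; see [Co] and [DO]. We derive the one we need from the collision dictionary, using the classical model of points on a cuspidal curve.

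**Proposition 3.1.** *There are constants $c_{q,q'}\in\mathbb C^\times$ such that $\Theta_q/\Theta_{q'}=c_{q,q'}(\theta_q/\theta_{q'})^8$ for all complex labelled octads.*

*Proof.* **Step 1: a family of octads.** Let $\mathfrak h=\{a\in\mathbb C^8:\sum a_i=0\}$, and write
$$\prod_i(X-a_i)=X^8+c_2X^6+c_3X^5+\dots+c_8.$$
In coordinates $(y_0,y_1,y_2,y_4)$, consider the net spanned by
$$Q_1=y_0y_2-y_1^2,\qquad Q_2=y_0y_4-y_2^2,$$
$$Q_3=y_4^2+c_2y_2y_4+c_3y_1y_4+c_4y_0y_4+c_5y_1y_2+c_6y_0y_2+c_7y_0y_1+c_8y_0^2 .$$
Its base scheme is $\operatorname{Spec}\mathbb C[X]/\prod(X-a_i)$, with points $x_i=(1,a_i,a_i^2,a_i^4)$.

To each non-zero $v\in V$ attach a linear form $r_v$ on $\mathfrak h$, defined up to sign:
$$r_{ij}=a_i-a_j,\qquad r_T=\sum_{i\in T}a_i\quad(|T|=4).$$
The generalised Vandermonde formula gives
$$[S]=\pm\, r_S\prod_{\{i,j\}\subset S}r_{ij}.\tag{2}$$
By $(*)$, the Hessian $F_a$ is smooth when all 63 forms $r_v$ are non-zero.

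A general labelled octad is projectively equivalent to a member of this family. Indeed, its Hessian has an ordinary flex. The flex tangent is a pencil with Segre symbol $[3,1]$, hence equivalent to $\langle Q_1,Q_2\rangle$. By transversality, a third quadric of the net misses the cusp of the base curve of this pencil. Its restriction to the curve is therefore a polynomial of degree 8 with no $X^7$ term.

**Step 2: the functions $\Theta_q$.** Put $\Delta=\prod_{i<j}r_{ij}$. We claim that
$$\Theta_q=\pm\,\Delta^6\prod_{q(v)=1}r_v^2\qquad(q\in\mathcal E).\tag{3}$$

First let $q=q_T$ and apply (2). The form $r_S=-r_{S^c}$ occurs twice in $\Theta_T$ if $\langle S,T\rangle=1$, and does not occur otherwise. The form $r_{ij}$ occurs 6 times if $T$ separates $i$ from $j$, and 8 times otherwise. This is (3).

For $q_0$, put $d_0=r_{78}$, $d_1=r_{16}$, $d_2=r_{25}$, $d_3=r_{34}$. The two bracket products in $u$ have the same Vandermonde factors. Their other factors are the forms $\frac12(d_0\pm d_1\pm d_2\pm d_3)$. The number of minus signs is even in the denominator and odd in the numerator. The even product minus the odd product equals $d_0d_1d_2d_3$.

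Let $N$ be the isotropic plane $\{0,1678,2578,3478\}\subset V$. We have shown that
$$u=\pm\prod_{v\in 78+N}r_v\Big/\prod_{v\in 7123+N}r_v .$$
So (3) for $q_0$ amounts to the following equality of integers, for each $v\ne0$:
$$\sum_{T\in N}q_T(v)-\sum_{T\in7124+N}q_T(v)=4\operatorname{ord}_{r_v}(u).$$
If $v\notin N^\perp$, both sums equal 2. If $v\in N^\perp$, the left side is $4(q_0(v)-q_{7124}(v))$. On the cosets $N$, $78+N$, $7123+N$, $7124+N$ this equals $0,4,-4,0$ respectively. This proves (3).

**Step 3: each collision gives one node.** Suppose that exactly one $r_v$ vanishes at $a$.

*Let $v=\{i,j\}$.* The base scheme has one point $x$ of length 2 and six reduced points. No four of these seven points are coplanar, so no member of the net has rank $\le2$. The tangent space of the base scheme at $x$ is one-dimensional, so exactly one member $Q$ is singular at $x$. By $(*)$, it is the only singular point of $F_a$.

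In affine coordinates centred at $x$, the cone $Q$ is a non-degenerate ternary quadratic form. Up to a scalar, the quadratic term of $F_a$ at $Q$ is the dual form of $Q$, restricted to the plane spanned by the linear parts of the other quadrics. That plane is the annihilator of the tangent direction $\tau$ of the base scheme. The restriction is non-degenerate exactly when $Q(\tau)\ne0$. This holds because $x$ has length exactly 2.

*Let $v=T$ with $|T|=4$.* The base scheme is reduced. The quadruples $T$ and $T^c$ span planes $\Pi$ and $\Pi'$, and no base point lies on $\Pi\cap\Pi'$. The quadric $\Pi\cup\Pi'$ belongs to the net, because the ideal of a complete intersection is saturated. By $(*)$, it is the only singular point of $F_a$.

The quadratic term of $F_a$ there is the discriminant of the pencil cut by the net on the line $\Pi\cap\Pi'$. This pencil has no base point, so its discriminant has two distinct roots.

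In both cases $F_a$ has one node and no other singularity. It is thus an irreducible, non-hyperelliptic stable curve.

**Step 4: the thickness is 2.** The discriminant of ternary quartics has degree 27 and weight 36. Give $a_i$ weight 1 and $y_j$ weight $j$. Then $Q_1,Q_2,Q_3$ have weights $2,4,8$, so
$$\lambda^{14}F_{\lambda a}(z)=F_a(\lambda^2z_1,\lambda^4z_2,\lambda^8z_3).$$
Hence $\operatorname{Disc}F_a$ has degree $14(36-27)=126$ in $a$.

This polynomial is symmetric and vanishes exactly on the 63 hyperplanes. Let $b\geq1$ be its order along the 28 hyperplanes $r_{ij}=0$, and $b'\ge1$ its order along the other 35. Then $28b+35b'=126$, which forces $b=b'=2$.

Near a one-nodal quartic, the discriminant is a unit times the smoothing parameter. So that parameter is a unit times $r_v^2$.

**Step 5: the vanishing class is $v$.** The part of the hyperplane $r_v=0$ lying on no other hyperplane is connected. So it has a well-defined vanishing class in $V$, which is non-zero because the node is non-separating.

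Permuting the $a_i$ preserves the net and relabels the octad. The vanishing class is therefore fixed by the subgroup $S_2\times S_6$ or $S_4\times S_4$ attached to $v$. The only non-zero vector fixed by this subgroup is $v$.

**Conclusion.** By (F2), Steps 3–5 and (3), the functions $(\theta_q/\theta_{q'})^8$ and $\Theta_q/\Theta_{q'}$ have the same order along every hyperplane. Their quotient is holomorphic outside a set of codimension 2, so it extends to $\mathfrak h$. It is homogeneous of degree 0, hence constant. By Step 1 and continuity, the identity holds for all labelled octads. ∎

## 4. Proof of Theorem B

Extend $K$, keeping the normalisation of $\operatorname{val}$. We may assume that its valuation ring $R$ is complete with algebraically closed residue field $k$, and that $C$ has stable reduction $C_0$. We make further finite extensions when needed.

**Step 1: the deformation ring.** Let $W$ be the ring of Witt vectors of $k$, or $k$ itself if $\operatorname{char}k=0$. By [DM], the universal deformation of $C_0$ is a stable curve over a power series ring $A$ in six variables over $W$. The smoothing parameters $t_e$ can be taken among the variables. The stable model of $C$ is induced by a local homomorphism $A\to R$, under which $\operatorname{val}(t_e)=\ell_e$.

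Suppose that $C_0$ is hyperelliptic. Since 2 is invertible, we can linearise the action of $\iota$ on $A$ in such a way that it permutes the $t_e$. (The parameter of a fixed node cannot be anti-invariant, since the hyperelliptic divisor is not contained in the boundary.) By (F3), the hyperelliptic divisor then has an equation $h=0$ of one of two kinds:

- if there is a separating pair $\{e,e'\}$, then $h=t_e-t_{e'}$;
- otherwise, $h$ is one of the variables other than the $t_e$.

Let $B$ be obtained from $A$ by adjoining $s_e=\sqrt{t_e}$ for every non-separating $e$. It is again a power series ring over $W$, hence factorial. Extend $A\to R$ to $B\to R$.

The *boundary primes* of $B$ are:

- $s_e$, for non-separating $e$;
- $t_e$, for separating $e$;
- if $C_0$ is hyperelliptic, the prime factors of $h$. These are $s_e+s_{e'}$ and $s_e-s_{e'}$ if there is a separating pair, and $h$ itself otherwise.

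Let $U\subset\operatorname{Spec}B$ be the complement of their zero sets. Over $U$ the curve is smooth and non-hyperelliptic. Since $\operatorname{Pic}U=0$, its canonical model is given by a single quartic form $F$. The point $\operatorname{Spec}K$ maps into $U$.

By the Picard–Lefschetz formula, the monodromy on 2-torsion around $t_e=0$ is a transvection if $e$ is non-separating, and is trivial otherwise. So the 2-torsion of the Jacobian is unramified in codimension one over $B$. By purity it extends to a finite étale $B$-scheme. This scheme is constant, because $B$ is strictly henselian.

**Step 2: invariants are units on $U$.** Let $Y\to U$ be the scheme of nets with determinant $F$ and labelled base points. It is smooth by Lemma 2.2(a). Our octad gives a point of $Y(\bar K)$; let $Y_0$ be the connected component containing it. Then $Y_0$ is integral and dominates $U$.

Let $\Omega$ be an algebraic closure of the function field of $Y_0$. It has characteristic 0. By (F1), the generic octad gives a level 2 structure on the generic curve over $\Omega$. By Step 1, this level structure is defined over $\operatorname{Frac}B$.

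Let $\xi$ be an invariant. By (F1), every automorphism of $\Omega$ over $\operatorname{Frac}B$ takes the generic labelled octad to a projectively equivalent one. So it fixes $\xi$, and therefore $\xi\in\operatorname{Frac}B$.

By Lemma 2.2(b), $\xi$ has order 0 at every codimension one point of $U$. In mixed characteristic this includes the generic point of the special fibre of $\operatorname{Spec}B\to\operatorname{Spec}W$. Hence
$$\xi=\varepsilon\prod_\pi\pi^{\operatorname{ord}_\pi\xi},\qquad\varepsilon\in B^\times,\tag{4}$$
where $\pi$ runs over the boundary primes.

Both sides of (4) are regular on $Y_0$, so we may evaluate them at our octad. This gives
$$\operatorname{val}\xi=\sum_\pi\operatorname{ord}_\pi(\xi)\operatorname{val}(\pi).\tag{5}$$

**Step 3: the marking.** The boundary primes together generate a prime ideal $\mathfrak q$ of residue characteristic 0. The curve over $\mathfrak q$ has dual graph $\Gamma$, and it is hyperelliptic exactly when $C_0$ is.

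Near $\mathfrak q$, the family is pulled back from an étale chart of $\overline{\mathcal M}_3$ over $\mathbb Q$. So, by the Lefschetz principle, vanishing classes and orders along the boundary primes can be computed in a complex Kuranishi family.

The vanishing cycles and the level structure give the curves $\gamma_e$ and the isomorphism $H_1(\Sigma,\mathbb F_2)\cong V$. Along each prime factor $\pi$ of $h$, exactly one theta constant $\theta_q$ vanishes. Let $\mathcal H$ be the set of these $q$, and put $m_q=2\operatorname{val}(\pi)>0$.

We check (M1) and (M2). On a smooth hyperelliptic curve of genus 3, the 2-torsion classes are the even sets $S$ of branch points modulo complementation. The quadratic form of the vanishing theta constant is $|S|/2\bmod 2$. In a hyperelliptic degeneration, the vanishing cycles lie over circles enclosing branch points:

- a circle around two branch points gives a non-separating node fixed by $\iota$, with $q(v_e)=1$;
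- a circle around three gives a separating node, with $q=1$ on $P_e\setminus\{0\}$;
- a circle around four gives a separating pair, with $q(v)=0$.

This proves (M1).

Suppose there is a separating pair. The automorphism $s_e\mapsto-s_e$ exchanges the two factors of $h$, up to sign, and acts on $V$ by the transvection in $v$. That transvection sends $q$ to
$$q+(q(v)+1)\langle v,\cdot\rangle=q+\langle v,\cdot\rangle .$$
So $\mathcal H$ consists of two forms related as in (M2).

Because 2 is a unit, the smaller of the two numbers $\operatorname{val}(s_e\pm s_{e'})$ equals $\frac12\min(\ell_e,\ell_{e'})$. The two numbers are equal if $\ell_e\neq\ell_{e'}$. This proves (M2).

**Step 4: the formula.** By Proposition 3.1 and (F2), the function $q\mapsto\operatorname{ord}_\pi(\Theta_q/\Theta_{q_0})$ is, up to an additive constant,
$$2\alpha_{v_e}\ \text{ for }\pi=s_e,\qquad 8\chi_{P_e}\ \text{ for }\pi=t_e,\qquad 16\delta_{q'}\ \text{ for the factor of $h$ attached to }q'\in\mathcal H.\tag{6}$$
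Substituting (6) into (5) gives (1). ∎

## 5. Inverting the formula

Fix a marked graph. Write $\vartheta=f+8g$, where $f=\sum\ell_e\alpha_{v_e}$, and let $Z$ be the support of $g$.

The span $\Lambda$ of the $v_e$ is isotropic, so every $q\in\mathcal E$ restricts to a linear form on $\Lambda$. The value $f(q)$ depends only on $q|_\Lambda$, and it vanishes exactly when $q|_\Lambda=0$.

Let $n$ be the number of separating edges. Their planes are mutually orthogonal. Decompose $V$ orthogonally as
$$V\quad(n=0),\qquad P_1\oplus P_1^\perp\quad(n=1),\qquad P_1\oplus P_2\oplus P_3\quad(n\ge2),$$
where $P_3=(P_1\oplus P_2)^\perp$ if $n=2$. Each $v_e$ lies in one summand.

If $n=0$, then $Z=\mathcal H$, so $|Z|\le2$. If $n\geq1$, then by (M1) the set $Z$ consists of the even forms that are odd on some summand. Thus $|Z|=6$ for $n=1$, and $|Z|=9$ for $n\ge2$.

**Lemma 5.1.**

*(a) For every $v\notin\Lambda$, at least two forms $q\in\mathcal E$ satisfy $\vartheta(q)=0$ and $q(v)=1$.*

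*(b) Every $\lambda\in\Lambda^*$ is the restriction of some form in $\mathcal E\setminus Z$. If this form is unique, then $n\ge2$ and $\Lambda=\langle v_1,v_2,v_3\rangle$, with $v_i\in P_i$ and $\lambda(v_i)=1$ for all $i$.*

*Proof.* In a symplectic space of dimension $2d$, a linear form on a Lagrangian extends to $2^d$ quadratic forms. All of them are even if the linear form is zero, and half of them are even otherwise. Call a Lagrangian of $V$ *split* if it is a sum of Lagrangians of the summands.

(a) An isotropic subspace is the intersection of the Lagrangians containing it. Applying this in each summand, we find a split Lagrangian $\Lambda'\supset\Lambda$ with $v\notin\Lambda'$.

Eight forms vanish on $\Lambda'$. They are even on every summand, and they differ by the forms $\langle v',\cdot\rangle$ with $v'\in\Lambda'$. So exactly four of them take the value 1 on $v$. At most two of these four lie in $Z$.

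(b) Choose a split Lagrangian $\Lambda'\supset\Lambda$ and an extension $\lambda'$ of $\lambda$ to it. The number of forms in $\mathcal E\setminus Z$ restricting to $\lambda'$ is at least $4-2$ if $n=0$, and at least $1\cdot2$ if $n=1$.

If $n\ge2$, this number is $2^j$, where $j$ counts the lines $\Lambda'\cap P_i$ on which $\lambda'$ vanishes. Finally, if $\Lambda\neq\Lambda'$, there are at least two choices of $\lambda'$. ∎

### The procedure

Suppose $\vartheta$ is known up to an additive constant. By Lemma 5.1(a) its minimum is 0, which fixes the constant.

**Step 1: the space $\Lambda$.** By Lemma 5.1(a), $\Lambda$ is the common zero set of the forms $q$ with $\vartheta(q)=0$.

**Step 2: the non-separating classes.** By Lemma 5.1(b),
$$f(\lambda)=\min\{\vartheta(q):q|_\Lambda=\lambda\}.$$
For $0\neq v\in\Lambda$, Fourier inversion gives
$$c_v:=\sum_{e:\,v_e=v}\ell_e=-\frac2{|\Lambda|}\sum_{\lambda\in\Lambda^*}(-1)^{\lambda(v)}f(\lambda).\tag{7}$$

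**Step 3: the separating edges.** We now know $g=(\vartheta-f)/8$ and its support $Z$.

If $|Z|\le2$, there are no separating edges.

If $|Z|=6$, there is one. Each non-zero vector of $P_1^\perp$ takes both values on the six odd forms of $P_1^\perp$. So $P_1\setminus\{0\}$ is the set of vectors on which all forms in $Z$ equal 1. The length of the edge is $\min_Z g$, because $|\mathcal H|\le2$.

If $|Z|=9$, write $Z=Z_1\sqcup Z_2\sqcup Z_3$, where $Z_i$ consists of the three forms that are even on $P_i$ only. A vector with one, two or three non-zero components takes the value 1 on exactly 7, 4 or 3 forms of $Z$, respectively. This identifies the nine non-zero vectors of the planes $P_i$, and the symplectic form sorts them into planes.

Let $b_i\geq0$ be the coefficient of $\chi_{P_i}$ in $g$, and put $g_i=\min_{Z_i}g$. For $\{i,j,l\}=\{1,2,3\}$ we have $g_i=b_j+b_l$, again because $|\mathcal H|\le2$. Hence
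$$b_i=\tfrac12(g_j+g_l-g_i).\tag{8}$$
The separating edges correspond to the $P_i$ with $b_i>0$, and their lengths are the $b_i$.

**Step 4: hyperellipticity and the separating pair.** What remains of $g$ is $\sum m_q\delta_q$. This gives $\mathcal H$ and the numbers $m_q$.

If $\mathcal H=\{q,q'\}$ has two elements, there is a separating pair. Its class $v$ is given by $q+q'=\langle v,\cdot\rangle$. Its lengths are $\mu=\min(m_q,m_{q'})$ and $c_v-\mu$.

Every other $v$ with $c_v>0$ is the class of exactly one edge, of length $c_v$.

**Step 5: the graph.** We now know every edge, with its length and its class or plane. These data determine $\Gamma$, as follows.

Each separating edge leads to an irreducible tail of arithmetic genus 1. The tail is nodal exactly when its plane contains some $v_e$, and $e$ is then its node. Deleting the tails leaves the *core*. The cycle space of the core is the image of $V$ under $v\mapsto(\langle v,v_e\rangle)_e$, where $e$ runs over the edges of the core.

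*Suppose there is no separating pair.* Then the core is 3-edge-connected, with first Betti number at most 3. If it has more than one vertex, every vertex meets at least three non-loop edges. The possibilities are therefore:

- one vertex with loops, carrying all the tails and the remaining genus;
- two vertices joined by three edges, with one vertex carrying genus 1, a loop or a tail;
- two vertices joined by four edges;
- a triangle with two doubled edges;
- the complete graph $K_4$.

These are distinguished by $n$ and the cycle space. In each case, every permutation of the core edges that preserves the cycle space comes from an automorphism of the graph. So the metric graph is determined.

*Suppose there is a separating pair, of class $v$.* Each side is a stable two-pointed curve of genus 1. It is one of the following:

- a smooth curve;
- an irreducible curve with one node;
- two rational curves meeting twice, with node classes $v'$ and $v'+v$;
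- a rational curve with a smooth or nodal tail.

Two of the remaining edges lie on the same side exactly when their classes differ by $v$, or when the class of one lies in the plane of the other. This determines both sides. An automorphism of the graph exchanges the two edges of the pair and fixes all other edges. So the metric graph is again determined.

### The value at $q_0$ is not needed

**Proposition 5.2.** *Suppose the functions $\vartheta,\vartheta'$ of two marked graphs differ by a constant on $\mathcal E\setminus\{q_0\}$. Then the two graphs have the same edge classes, planes and lengths. In particular, they are isomorphic as weighted metric graphs.*

*Proof.* By Lemma 5.1(a), both functions have minimum 0 on $\mathcal E\setminus\{q_0\}$, so they agree there. By the same lemma, Step 1 works without $q_0$, so the two graphs have the same space $\Lambda$. By symmetry we may assume $\vartheta'=\vartheta+8c\,\delta_{q_0}$ with $c\geq0$. The case $c=0$ is the procedure above, so let $c>0$.

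*We have $f=f'$.* By Step 2, $f'\ge f$, with equality except possibly at $\lambda_0=q_0|_\Lambda$. Suppose $f'(\lambda_0)>f(\lambda_0)$. Then $q_0$ is the only form outside $Z$ restricting to $\lambda_0$, so we are in the exceptional case of Lemma 5.1(b).

The vector $v=v_1+v_2$ lies in no summand, so $c_v=0$. Since $\lambda_0(v)=0$, formula (7) gives $c'_v<0$, which is impossible. Hence $f=f'$, the numbers $c_v$ agree, and $g'=g+c\,\delta_{q_0}$.

*The separating edges agree.* We have $Z'=Z\cup\{q_0\}$, and the possible cardinalities are $0,1,2,6,9$. So either both sets have at most two elements, or $Z=Z'$.

If $|Z|=6$, the minimum of $g$ on $Z$ is attained at least four times, so it is unchanged.

If $|Z|=9$, a minimum $g_i$ can increase only if $q_0$ is the unique minimiser of $g$ on $Z_i$. In that case $\mathcal H=Z_i\setminus\{q_0\}$. These forms are even on $P_i$, so $b_i=0$ by (M1). Then (8) gives $b_i'<0$, which is impossible.

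Thus the separating edges agree. It follows that $\mathcal H'=\mathcal H\cup\{q_0\}$ and $m'=m+c\,\delta_{q_0}$.

*The separating pairs agree.* If $|\mathcal H'|=1$, neither graph has a separating pair. Otherwise write $\mathcal H'=\{q_0,q_1\}$, with $q_0+q_1=\langle v,\cdot\rangle$. Then $c_v>0$, $q_1(v)=0$ and $q_1\in\mathcal H$. By (M1), $v$ is also the class of a separating pair of the first graph. So $\mathcal H=\mathcal H'$.

Let $\mu\le\mu'$ be the smaller lengths in the two pairs. If $\mu<\mu'$, then $m_{q_0}<m_{q_1}$. By (M2), the two lengths in the first pair are then equal, so $c_v=2\mu$. This contradicts $c_v\geq2\mu'$. Hence $\mu=\mu'$. ∎

**Proof of Theorem A.** For $|T|=4$ we have
$$\operatorname{val}\Theta_T=\sum_{|S\cap T|\text{ odd}}w(S).$$
By Theorem B, the numbers $w(S)$ therefore determine $\vartheta$ on $\mathcal E\setminus\{q_0\}$, up to a constant. Proposition 5.2 gives the first assertion. Adding $\operatorname{val}(u)$ determines $\vartheta(q_0)$, and hence $\mathcal H$ by Step 4. ∎

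**Example.** Take the octad $x_i=(1,a_i,a_i^2,a_i^4)$ of Section 3 over $K$. Suppose that $a_1,\dots,a_d$ have pairwise differences of valuation 1, and that all other $r_v$ are units. By (3), $\vartheta$ equals $2\sum_{i<j\le d}\alpha_{ij}$ up to a constant. The procedure gives the following table.

| $d$ | $\vartheta$ | stable reduction |
|---|---|---|
| 2 | $2\alpha_{12}$ | one non-separating node, of thickness 2 |
| 3 | $4\chi_{\langle12,23\rangle}$ | an elliptic tail, attached with thickness $1/2$ |
| 4 | $2\alpha_{1234}+8\delta_{q_0}+8\delta_{q_{1234}}$ | two genus 1 curves meeting in two nodes of thickness 1 |
| 5 | $4\chi_{\langle67,78\rangle}+8\delta_{q_0}$ | as for $d=3$, but hyperelliptic |
| 6 | $2\alpha_{78}+16\delta_{q_0}$ | as for $d=2$, but hyperelliptic |
| 7 | $24\delta_{q_0}$ | smooth and hyperelliptic |

## 6. The block decomposition

Regard $w$ as a vector in $\mathbb Q^{70}$. Let $L$ be the span of the eight indicator functions of the conditions $i\in S$. Changing coordinates, or rescaling the $x_i$, changes $w$ by an element of $L$.

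Let $\kappa_{ij}$ be the indicator function of the condition $\{i,j\}\subset S$. For $|T|=4$, let $\kappa_T$ be the indicator function of the condition $S\in\{T,T^c\}$. Define the *blocks*
$$\boldsymbol\alpha_v=\tfrac12\kappa_v,\qquad \boldsymbol\chi_P=2\sum_{0\ne v\in P}\kappa_v,\qquad \mathbf h_{q_T}(S)=\max(|S\cap T|-2,\,0),\qquad \mathbf h_{q_0}=0,$$
$$\boldsymbol\phi_{q,q'}=\kappa_v+\mathbf h_q+\mathbf h_{q'},\quad\text{where } q+q'=\langle v,\cdot\rangle .$$

The block $\boldsymbol\alpha_v$ describes two colliding points or two coplanar quadruples. The block $\mathbf h_{q_T}$ describes four collinear points. The block $\mathbf h_{q_0}$ corresponds to eight points on a twisted cubic; it is seen by $u$ but not by the brackets.

Call an octad *normalised* if $x_1,\dots,x_5$ are the standard projective frame and $x_6,x_7,x_8$ are primitive vectors. Any five of the points can serve as the frame, after relabelling.

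Each class in $\mathbb Q^{70}/L$ has a unique representative with the following two properties:

- it vanishes on the 4-subsets of $\{1,\dots,5\}$;
- for each $j=6,7,8$, its minimum over the four sets consisting of $j$ and three of $1,2,3,4$ is 0.

Denote this representative by $\nu(\cdot)$. A normalised octad satisfies $w=\nu(w)$.

**Theorem C.** *Take the marking of Theorem B. Modulo $L$, the vector $w$ is the sum of the following terms:*

- *$\ell_e\boldsymbol\alpha_{v_e}$ for each non-separating edge outside the separating pair;*
- *$\ell_e\boldsymbol\chi_{P_e}$ for each separating edge;*
- *if there is no separating pair, $m_q\mathbf h_q$ for $q\in\mathcal H$;*
- *if there is a separating pair $\{e,e'\}$ of class $v$, with $\mathcal H=\{q,q'\}$ and $\mu=\min(\ell_e,\ell_{e'})$, the terms*
$$\mu\,\boldsymbol\phi_{q,q'}+|\ell_e-\ell_{e'}|\,\boldsymbol\alpha_v+(m_q-\mu)\,\mathbf h_q+(m_{q'}-\mu)\,\mathbf h_{q'} .$$

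*Apart from the coefficient of $\mathbf h_{q_0}$, this is the only decomposition of $w$ that comes from a marked graph. For a normalised octad, it becomes an exact equality in $\mathbb Q^{70}$ when each block $\mathbf b$ is replaced by $\nu(\mathbf b)$.*

*Proof.* **The decomposition modulo $L$.** By Lemma 2.1 there is a relation $\sum\lambda_ix_ix_i^{\mathsf T}=0$ with all $\lambda_i\ne0$. Rescale the $x_i$ so that all $\lambda_i=1$. The row space of the $4\times8$ matrix $(x_i)$ is then its own orthogonal complement, so $[S]=\pm[S^c]$.

Thus, modulo $L$, the vector $w$ is symmetric under complementation. The same holds for every block.

Consider the linear map
$$\Psi(w)(q_T)=\sum_{|S\cap T|\text{ odd}}w(S),$$
from $\mathbb Q^{70}/L$ to functions on $\mathcal E\setminus\{q_0\}$ modulo constants.

On symmetric vectors, $\Psi$ is twice the adjacency matrix $G$ of the relation $\langle S,T\rangle=1$ on the 35 bisections. Each bisection has 16 neighbours. Two distinct bisections have 6 common neighbours if they are adjacent, and 8 otherwise. So $G^2+2G=8$ modulo constants, and $\Psi$ is injective on symmetric classes.

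The count in Step 2 of Section 3 gives $\Psi(\boldsymbol\alpha_v)=\alpha_v$. Since $\sum_{0\neq v\in P}\alpha_v=1+2\chi_P$, we get $\Psi(\boldsymbol\chi_P)=8\chi_P$. The neighbour counts show that $\Psi(\mathbf h_{q_T})$ equals 16 at $q_T$ and 8 elsewhere, so $\Psi(\mathbf h_q)=8\delta_q$.

The decomposition now follows from Theorem B, and its uniqueness from Proposition 5.2.

**The normalised decomposition.** The only non-linear part of $\nu$ is the minimum over the valuations of the four coordinates of $x_j$, for $j=6,7,8$.

Let $\xi$ be a ratio of two of these coordinates. Both $\xi$ and $1-\xi$ are, up to sign, invariant monomials in the brackets. In particular, $\operatorname{val}\xi$ is a linear function of $w$ modulo $L$.

It suffices to show that this linear function does not take both signs on the blocks occurring in the decomposition. A coordinate that gives the minimum for $w$ then gives the minimum for each of these blocks, so $\nu$ is additive on the decomposition.

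Use the notation of Section 4. If there is no separating pair, put $B'=B$. Otherwise assume $\ell_e\le\ell_{e'}$, put $r=s_{e'}/s_e$, and let $B'$ be the localisation of $B[r]$ at the preimage of the maximal ideal of $R$. This is a regular local ring, and at most one of $r$, $1+r$, $1-r$ is a non-unit in it.

In both cases, the boundary primes are units times monomials in elements $\pi_1,\dots,\pi_d$ that form part of a regular system of parameters of $B'$. By (6), these elements correspond to the blocks with positive coefficient. In the presence of a separating pair, $s_e$ corresponds to $\boldsymbol\phi_{q,q'}$, the element $r$ to $\boldsymbol\alpha_v$, and $1\pm r$ to the two hyperelliptic blocks.

Apply the injectivity of $\Psi$ to the generic octad with the valuation $\operatorname{ord}_{\pi_i}$. It shows that $\operatorname{ord}_{\pi_i}\xi$ is a positive multiple of the value of our linear function on the corresponding block.

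By (4), write $\xi=a/b$, where $a,b\in B'$ are coprime and each is a unit times a monomial in the $\pi_i$. Applying (4) to $1-\xi$ shows that $b-a$ is also a unit times a monomial.

Suppose that $\pi_i\mid a$ and $\pi_j\mid b$. Then $b-a$ lies in the prime ideal $(\pi_i,\pi_j)$. Being a unit times a monomial, it is divisible by $\pi_i$ or by $\pi_j$. This contradicts the coprimality of $a$ and $b$.

So $a$ or $b$ is a unit, and the orders $\operatorname{ord}_{\pi_i}\xi$ do not take both signs. ∎
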